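\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\GMC}{GMC}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\newcommand{\EDS}{\textsf{EDS}}
\newcommand{\SIM}{\textsf{SIM}}
\newcommand{\SEDS}{\textsf{SEDS}}
\newcommand{\SDS}{\textsf{SDS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eoe}{\hfill$\clubsuit$}

\begin{document}

\title{Using ordinary minimum cuts to go\\ beyond Boolean surjective VCSPs}
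\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bounded Generalised Min-Cut problem asks for a vertex set, subject to size
bounds, that minimises the sum of a cut function and a superadditive set
function. Matl and \v{Z}ivn\'y showed that its near-optimal solutions can be
listed in polynomial time. We first give a short proof of this result: after one
vertex is added to the graph, the near-optimal solutions become near-minimum cuts
in the ordinary sense. The resulting list of candidates does not depend on the
set function.

Second, we derive their main theorem, the conditional complexity classification
of surjective and lower-bounded valued constraint satisfaction problems (VCSPs)
over {\SEDS} languages on arbitrary finite domains. The proof is self-contained.
In particular, it uses neither of the two theorems of Fulla, Uppman, and
\v{Z}ivn\'y on which the original proof rests.
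\end{abstract}

\section{Introduction}

Valued constraint satisfaction problems (VCSPs) ask to minimise a sum of local
cost functions. Requiring every label to be used can turn a trivial VCSP into an
interesting one, and the known algorithms for such problems rely on cuts in
graphs. We fix the terminology before describing these results.

Let $D$ be a finite \emph{domain} of labels. A \emph{weighted relation} of arity
$r$ is a map $\gamma:D^r\to\mathbb{Q}\cup\{\infty\}$, and a \emph{language}
$\Gamma$ is a set of weighted relations of bounded arity. An instance of
$\VCSP(\Gamma)$ consists of a set $V$ of $n$ variables and an objective function
\[
  \phi=\sum_{i=1}^{t}w_i\cdot\gamma_i(\bx_i),
\]
where $w_i\in\mathbb{Q}_{\ge0}$, each $\gamma_i\in\Gamma$ is given by its table,
and each $\bx_i$ is a tuple of variables. We seek an \emph{assignment}
$s:V\to D$ of minimum value. In $\VCSP_s(\Gamma)$, only surjective maps count as
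assignments. In $\VCSP_l(\Gamma)$, for a fixed $l:D\to\mathbb{N}_0$, an assignment
has to use each label $d$ at least $l(d)$ times. We call $\Gamma$ \emph{globally
$\ell$-tractable} if $\VCSP_l(\Gamma)$ has a polynomial-time algorithm for each
$l$, and \emph{globally $s$-intractable} if $\VCSP_s(\Gamma)$ is NP-hard.

\begin{example}[\textsc{Min-Cut}]
Let $D=\{0,1\}$ and $\gamma(x,y)=|x-y|$. The all-zero assignment solves every
instance of $\VCSP(\{\gamma\})$, whereas $\VCSP_s(\{\gamma\})$ is the global
\textsc{Min-Cut} problem. Adding the relation $\gamma'(x,y,z)=xyz$ charges, in
addition, for prescribed triples that lie on the side labelled~$1$. This charge
is a superadditive function of that side.\eoe
\end{example}

\paragraph*{Related Work}

Boolean surjective CSPs were classified by Creignou and H\'ebrard~\cite{CH97}.
Building on work of Uppman~\cite{Uppman12}, Fulla, Uppman, and
\v{Z}ivn\'y~\cite{FUZ} classified Boolean surjective VCSPs and found a new
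tractable class, called {\EDS}. Their algorithm has two ingredients. An {\EDS}
objective is approximated by a cut function plus a superadditive
function~\cite[Theorem~5.17]{FUZ}, and the near-optimal solutions of this
Generalised Min-Cut problem are enumerated~\cite[Theorem~5.11]{FUZ}.

Matl and \v{Z}ivn\'y~\cite{MZ} moved to arbitrary finite domains. They introduced
classes $\SDS\subseteq\SEDS\subseteq\SIM$ and a language $\fix(\Gamma)$ on a
domain with one label fewer, all of which we define in Section~\ref{sec:classes}.
Their main result is the following classification~\cite[Theorems~24 and~26]{MZ}.
\begin{itemize}
\item A {\SEDS} language $\Gamma$ is globally $\ell$-tractable if it is {\SDS} or
if $\fix(\Gamma)$ is globally $\ell$-tractable.
\item A {\SIM} language $\Gamma$ that is not {\SDS} is globally $s$-intractable
if $\fix(\Gamma)$ is.
\end{itemize}
Most of the work goes into enumerating near-optimal solutions when a lower bound
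$q$ is imposed on their size~\cite[Theorem~9 and Corollary~10]{MZ}. This is done
by a double induction with three cases, which calls the algorithm of~\cite{FUZ}
as a subroutine. The approximation theorem of~\cite{FUZ} is used as well. We know
of no other proof of these results.

For ordinary cuts, Karger's contraction argument bounds the number of
near-minimum cuts~\cite{Karger93,KS96}, and Vazirani and Yannakakis showed how to
list them~\cite{VY92}. Beideman, Chandrasekaran, and Wang gave another proof by
uncrossing~\cite{BCW}, and contraction has also been applied to cuts with size
constraints~\cite{BCX}. None of these works involves a superadditive term, and
the authors of~\cite{MZ} report that they were unable to adapt contraction to it.

\paragraph*{Contributions}

We give a shorter proof of the enumeration theorem and of the classification.
The main step is to change the graph, so that contraction needs no adaptation.
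We choose a set of vertices that meets every cheap cut and join it to a new
vertex, which removes all cheap cuts. A near-optimal solution contains only
constantly many of the chosen vertices, since otherwise it could be split into
too many disjoint solutions. It is therefore a near-minimum cut of the new graph.

Superadditivity enters through one inequality, and there is no recursion on
instances. The bound on the number of $\alpha$-optimal solutions drops from
$n^{60q\alpha+41q+7}$ to $n(n+1)^{12q\lceil\alpha\rceil}$. The same list of
candidates handles optimal value zero and {\SDS} languages, both of which have
separate algorithms in~\cite{MZ}.

Several ingredients come from earlier work. Separating each vertex from its
predecessors in a fixed order is the scheme of Hao and Orlin~\cite{HO94}, and
adding a vertex to cover deficient cuts is standard in connectivity
augmentation~\cite{Frank92}. Splitting a solution along a cheap cut appears
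in~\cite[Lemma~5.10]{FUZ} and~\cite[Lemma~8]{MZ}; see also~\cite{BCW}. Our
approximation lemma is a version of~\cite[Theorem~5.17]{FUZ} that gives up good
constants for a short proof. The passage from enumeration to VCSPs
follows~\cite{FUZ,MZ}, and the hardness gadgets are those of~\cite{MZ}. We prove
everything that the classification needs, apart from the fact that minimum
$(s,t)$-cuts can be computed in polynomial time.

\paragraph*{Organisation}
Section~\ref{sec:gmc} contains the reduction to ordinary cuts.
Section~\ref{sec:classes} defines the classes of languages and approximates them
by cut problems. The classification is proved in Section~\ref{sec:classification},
and Section~\ref{sec:small} records its consequences for small domains.

\section{The Bounded Generalised Min-Cut Problem}
\label{sec:gmc}

Graphs are undirected, with edge weights in $\mathbb{Q}_{>0}\cup\{\infty\}$; edges
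of weight zero are discarded. For a vertex set $X$, we write $w(X)$ for the total
weight of the edges with exactly one end in $X$.

\begin{definition}
A function $f:2^V\to\mathbb{Q}_{\ge0}\cup\{\infty\}$ is \emph{superadditive} if
$f(\emptyset)=0$ and $f(X)+f(Y)\le f(X\cup Y)$ for all disjoint $X,Y\subseteq V$.
Such a function is increasing.

Let $p,q\in\mathbb{N}_0$. An instance $h=f+w$ of the \emph{Bounded Generalised
Min-Cut} problem $\GMC_q^p$ consists of a graph $G$ on a set $V$ of $n\ge1$
vertices and a superadditive function $f$ on $V$, given by an oracle. Its
\emph{solutions} are the sets $X\subseteq V$ with $q\le|X|\le n-p$. We write
$\lambda$ for the least value $h(X)$ of a solution, with $\lambda=\infty$ if there
is none. A solution $X$ is \emph{$\alpha$-optimal} if $h(X)\le\alpha\lambda$.
\end{definition}

We start with the classical fact about ordinary cuts, together with its usual
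proof.

\begin{lemma}[\cite{Karger93,KS96,VY92}]\label{lem:karger}
Let $\beta\ge1$ be a fixed integer and let $\tau>0$ be rational. Suppose that a
graph on $V\cup\{z\}$, where $z\notin V$ and $|V|=n$, satisfies $w(X)\ge\tau$ for
all non-empty $X\subseteq V$. Then at most $(n+1)^{2\beta}$ sets $X\subseteq V$
have $w(X)\le\beta\tau$, and they can be listed in polynomial time.
\end{lemma}

\begin{proof}
Infinite weights may be replaced by $(\beta+1)\tau$. The bound is trivial if
$n+1\le2\beta$. Otherwise, contract random non-loop edges, chosen with probability
proportional to their weight, until $2\beta$ vertices remain. When $i$ vertices
remain, each has weighted degree at least $\tau$, so the total weight is at least
$i\tau/2$. Hence, for a fixed $X$ with $w(X)\le\beta\tau$, no edge leaving $X$ is
contracted with probability at least
\[
  \prod_{i=2\beta+1}^{n+1}\Bigl(1-\frac{2\beta}{i}\Bigr)=\binom{n+1}{2\beta}^{-1}.
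\]
In each run this happens for at most $2^{2\beta-1}$ sets $X\subseteq V$. Taking
expectations, the number of sets is at most
$2^{2\beta-1}\binom{n+1}{2\beta}\le(n+1)^{2\beta}$.

To list the sets, decide for one vertex after another whether it belongs to $X$.
Pursue a branch only if it can be completed to a set with $w(X)\le\beta\tau$,
which one minimum $(s,t)$-cut computation decides. The search tree has depth $n$,
and each of its leaves is one of the required sets.
\end{proof}

Fix any linear order on $V$. For $v\in V$, let
\[
  c(v)=\min\{w(Y): Y\subseteq V\text{ and $v$ is the first vertex of $Y$}\}.
\]
This is the weight of a minimum cut between $v$ and its predecessors, and it is
$0$ for the first vertex of $V$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:few}
Let $q,\alpha\ge1$ be integers, and let $X$ be an $\alpha$-optimal solution of a
$\GMC_q^p$ instance with $0<\lambda<\infty$. Then fewer than $2q\alpha$ vertices
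$v\in X$ satisfy $c(v)<\lambda/(4q)$.
\end{lemma}

\begin{proof}
Suppose that $S\subseteq X$ consists of $2q\alpha$ such vertices. For each
$v\in S$, choose a set $Y_v$ with first vertex $v$ and $w(Y_v)<\lambda/(4q)$.
Divide $X$ into cells, two vertices sharing a cell if they belong to exactly the
same sets $Y_v$. The vertices of $S$ lie in different cells, because $Y_v$
contains $v$ and no earlier vertex. We can thus merge the cells into a partition
$Z_1,\dots,Z_{2\alpha}$ of $X$ in which each part contains $q$ vertices of $S$.
Each $Z_j$ is a solution, as $q\le|Z_j|\le|X|$.

In the sum $\sum_jw(Z_j)$, an edge leaving $X$ is counted once. Any other edge
that contributes is counted twice; it joins two different cells and so leaves some
$Y_v$. Since also $\sum_jf(Z_j)\le f(X)$, we obtain
\[
  2\alpha\lambda\le\sum_{j=1}^{2\alpha}h(Z_j)\le h(X)+2\sum_{v\in S}w(Y_v)
  <\alpha\lambda+2\cdot2q\alpha\cdot\frac{\lambda}{4q}=2\alpha\lambda,
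\]
a contradiction.
\end{proof}

We now make the vertices with small $c(v)$ neighbours of a new vertex. As
$\lambda$ is unknown, we try every relevant meaning of ``small''.

\begin{theorem}\label{thm:list}
Fix integers $q,\alpha\ge1$. Given a graph $G$ on $n$ vertices, one can compute in
polynomial time a family $\F$ of at most $n(n+1)^{12q\alpha}$ vertex sets such
that the following holds for every $p$ and every $\GMC_q^p$ instance on $G$.
\begin{enumerate}[(i)]
\item If $0<\lambda<\infty$, then $\F$ contains all $\alpha$-optimal solutions.
\item If $\lambda=0$, then $\F$ contains an optimal solution.
\end{enumerate}
Moreover, if $G$ has no edges, then each set in $\F$ has size at most $6q\alpha$.
\end{theorem}

\begin{proof}
Let $W$ be the sum of all finite edge weights, and let $T$ consist of $W+1$ and
all finite positive values $c(v)$. Then $|T|\le n$. For $\tau\in T$, put
$R_\tau=\{v\in V:c(v)<\tau\}$, and join a new vertex $z$ to each vertex of
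$R_\tau$ by an edge of weight $\tau$. In the new graph, a set $X\subseteq V$ has
cut weight
\[
  w_\tau(X)=w(X)+\tau\,|X\cap R_\tau|.
\]
If $X$ has first vertex $v$, then either $v\in R_\tau$ or $w(X)\ge c(v)\ge\tau$.
Thus $w_\tau(X)\ge\tau$ for all non-empty $X\subseteq V$. By
Lemma~\ref{lem:karger}, the family
\[
  \F=\{X\subseteq V: w_\tau(X)\le6q\alpha\tau\text{ for some }\tau\in T\}
\]
has the stated size and can be computed in polynomial time. If $G$ has no edges,
then $w_\tau(X)=\tau|X|$, which gives the last claim.

For (i), let $X$ be $\alpha$-optimal. Let $\tau$ be the least element of $T$ with
$\tau\ge\lambda/(4q)$, or $\tau=W+1$ if there is no such element. In either case,
every $v\in R_\tau$ has $c(v)<\lambda/(4q)$, so $|X\cap R_\tau|<2q\alpha$ by
Lemma~\ref{lem:few}. We also have $w(X)\le4q\alpha\tau$: in the first case because
$w(X)\le\alpha\lambda$, and in the second because $w(X)$ is finite and hence at
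most $W$. Therefore $X\in\F$.

For (ii), let $X$ be an inclusion-minimal solution of value $0$. It is a union of
connected components of $G$. There are at most $q$ of them, since otherwise one
could be dropped. For $\tau=\min T$, the set $R_\tau=\{v:c(v)=0\}$ contains only
the first vertex of each component. Hence $w_\tau(X)\le q\tau$ and $X\in\F$.
\end{proof}

\begin{corollary}[\cite{MZ}]\label{cor:enum}
Fix $q\in\mathbb{N}_0$ and $\alpha\ge1$. For any $p$ and any $\GMC_q^p$ instance,
$\lambda$ can be computed in polynomial time. If $0<\lambda<\infty$, there are at
most $n(n+1)^{12q\lceil\alpha\rceil}$ solutions that are $\alpha$-optimal, and
they can be listed in polynomial time.
\end{corollary}

\begin{proof}
If $q=0$, either there is no solution or $\emptyset$ is one of value $0$.
Otherwise, apply Theorem~\ref{thm:list} with $\lceil\alpha\rceil$ and evaluate
$h$ on the solutions in $\F$.
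\end{proof}

For $n\ge2$, this bound is at most $n^{60q\alpha+41q+6}$. It therefore also
implies the refined count in~\cite[Theorem~9]{MZ}, which was designed for the
induction there.

\section{{\EDS} on Larger Domains}
\label{sec:classes}

From now on, $D=\{0,1,\dots,k\}$ with $k\ge1$, and $D^*=D\setminus\{0\}$. The
\emph{support} $\supp(\bx)$ of a tuple or an assignment is the set of positions
with a non-zero label. We write $\one_A$ for the tuple with label $1$ on $A$ and
label $0$ elsewhere.

\subsection{Classes of Languages}

A weighted relation $\gamma$ is \emph{normalised} if it is non-negative and
$\gamma(0,\dots,0)=0$.

\begin{definition}\label{def:classes}
Let $\alpha\ge1$, let $\gamma$ be normalised, and put $g(A)=\gamma(\one_A)$. We
say that $\gamma$ is
\begin{itemize}
\item $\alpha$-{\SIM} if $\gamma(\bx)\le\alpha\gamma(\by)$ whenever
$\supp(\bx)=\supp(\by)$;
\item $\alpha$-{\SEDS} if it is $\alpha$-{\SIM} and
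$g(A\setminus B)\le\alpha\,(g(A)+g(B))$ for all $A$ and $B$;
\item $\alpha$-{\SDS} if it is $\alpha$-{\SIM} and
$\gamma(\bx)\le\alpha\gamma(\by)$ whenever $\bx$ arises from $\by$ by changing some
labels to $0$.
\end{itemize}
A language is {\SIM} if there is an $\alpha$ such that each of its members is
$\alpha$-{\SIM} after a rational constant is subtracted from it. The classes
{\SEDS} and {\SDS} are defined in the same way. For $k=1$, the class {\SEDS} is
the class {\EDS} of~\cite{FUZ}.
\end{definition}

\begin{remark}
The classes {\SIM} and {\SDS} are exactly those of~\cite{MZ}. For {\SEDS}, that
paper requires $\gamma(\bx\setminus\by)\le\alpha(\gamma(\bx)+\gamma(\by))$ for all
tuples, where $\bx\setminus\by$ is $\bx$ with the positions at which it agrees
with $\by$ set to $0$. We require this only for tuples over $\{0,1\}$, so our
class contains theirs and our theorems apply to it.

The difference matters when $k\ge2$. For $A\subseteq B$, take $\bx=\one_B$ and
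obtain $\by$ from $\bx$ by putting label $2$ on $A$. The stronger requirement
gives $g(A)\le\alpha(1+\alpha)g(B)$, and so forces the language to be {\SDS}.
Definition~\ref{def:classes} avoids this collapse. It captures the languages that
can be approximated by {\EDS} languages, which is the intention stated
in~\cite{MZ}.
\end{remark}

\begin{definition}
For a language $\Gamma$ on $D$, the language $\fix(\Gamma)$ on $D^*$ consists of
all weighted relations obtained from a member of $\Gamma$ by fixing some, possibly
none, of its arguments to $0$ and restricting the others to $D^*$.
\end{definition}

\subsection{Approximation by Cuts}

One lemma covers both {\SEDS} and {\SDS}.

\begin{lemma}\label{lem:approx}
Let $\gamma$ be an $\alpha$-{\SEDS} weighted relation of arity $r\ge1$, and let
$C=(2\alpha)^{2r+1}$. From the table of $\gamma$ one can compute a graph on
$\{1,\dots,r\}$ and a superadditive function $f$ such that $h=f+w$ satisfies
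\begin{equation}\label{eq:approx}
  C^{-1}\,h(\supp(\bx))\le\gamma(\bx)\le C\,h(\supp(\bx))
  \qquad\text{for all }\bx\in D^r.
\end{equation}
If $\gamma$ is $\alpha$-{\SDS}, the graph can be taken to have no edges.
\end{lemma}

\begin{proof}
Let $g(A)=\gamma(\one_A)$, and define
\[
  m(A)=\min_{B\supseteq A}g(B),\qquad f(A)=|A|\cdot m(A),\qquad
  w(uv)=\min\{g(S):|S\cap\{u,v\}|=1\}.
\]
Since $m$ is increasing and $m(\emptyset)=0$, the function $f$ is superadditive.
As $\gamma$ is $\alpha$-{\SIM}, it suffices to prove
$4^{-r}h(A)\le g(A)\le(2\alpha)^{2r}h(A)$ for all non-empty $A$. The first
inequality holds because $f(A)\le r\,g(A)$ and each edge leaving $A$ has weight at
most $g(A)$, so that $h(A)\le(r+r^2)g(A)$.

For the second, choose $B\supseteq A$ with $g(B)=m(A)\le h(A)$. If $\gamma$ is
$\alpha$-{\SDS}, then $g(A)\le\alpha g(B)\le\alpha f(A)$, so we are done even with
all edges deleted.

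In general, say that a set $P$ has \emph{level} $j$ if $g(P)\le(2\alpha)^jh(A)$.
A set of level $j$ also has every higher level, and the difference of two sets of
level $j$ has level $j+1$. The set $B$ has level $0$. For $u\in A$ and
$v\in B\setminus A$, there is a set $S_{uv}$ of level $0$ that contains exactly
one of $u$ and $v$, because $w(uv)\le h(A)$.

Fix $v\in B\setminus A$ and start with $P=B$. For each $u\in A$ in turn, replace
$P$ by whichever of $P\setminus S_{uv}$ and
$P\cap S_{uv}=P\setminus(P\setminus S_{uv})$ contains $v$. This removes $u$ and
raises the level by at most $2$. We end with a set $B_v$ of level $2|A|$ that
contains $v$ and is disjoint from $A$. Subtracting the sets $B_v$ from $B$ one at
a time leaves $A$, which thus has level $2|A|+|B\setminus A|\le2r$.
\end{proof}

\section{The Classification}
\label{sec:classification}

We prove tractability first. The idea is that the family of
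Theorem~\ref{thm:list} contains the support of an optimal assignment.

\begin{theorem}[\cite{MZ}]\label{thm:easy}
Let $\Gamma$ be a {\SEDS} language. If $\Gamma$ is {\SDS} or $\fix(\Gamma)$ is
globally $\ell$-tractable, then $\Gamma$ is globally $\ell$-tractable.
\end{theorem}

\begin{proof}
Fix $l$, and put $p=l(0)$ and $q=\sum_{d\in D^*}l(d)$. Consider an instance of
$\VCSP_l(\Gamma)$ with objective function $\phi$ and $n\ge p+q$ variables.
Subtracting constants, we may assume that all its relations are normalised. If
$q=0$, the all-zero assignment is optimal, so let $q\ge1$.

The conditions of Definition~\ref{def:classes} survive scaling and the
identification of arguments. We may therefore apply Lemma~\ref{lem:approx} to each
summand of $\phi$, viewed as a function of its distinct variables. Adding the
resulting graphs and superadditive functions gives a $\GMC_q^p$ instance $h$ on
$V$ with
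\[
  C^{-1}\,h(\supp(s))\le\phi(s)\le C\,h(\supp(s))\qquad\text{for all }s:V\to D,
\]
where the integer $C$ depends only on $\Gamma$. If $\Gamma$ is {\SDS}, the graph
has no edges. The solutions of $h$ are precisely the supports of the assignments
that respect $l$. Let $\F$ be the family given by Theorem~\ref{thm:list} for
$\alpha=C^2$.

If $\lambda=\infty$, all assignments have infinite value and any of them is
optimal. Otherwise, $\F$ contains the support of an optimal assignment. For
$\lambda=0$, it contains a solution $X$ with $h(X)=0$, and every assignment with
support $X$ has value $0$. For $0<\lambda<\infty$, let $s$ be an optimal
assignment and let $s'$ be an assignment with $h(\supp(s'))=\lambda$. Then
\[
  h(\supp(s))\le C\phi(s)\le C\phi(s')\le C^2\lambda,
\]
so $\supp(s)\in\F$.

It remains to find, for each solution $X\in\F$, the best assignment with support
$X$. If $\Gamma$ is {\SDS}, then $|X|\le6qC^2$ and we try all labellings of $X$.
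Otherwise, fixing the variables outside $X$ to $0$ leaves an instance over
$\fix(\Gamma)$ whose lower bound is the restriction of $l$ to $D^*$, and we can
solve it by assumption.
\end{proof}

We turn to hardness. A reduction to $\VCSP_s(\Gamma)$ has to write down members of
$\Gamma$. As is done tacitly in the proof of~\cite[Theorem~26]{MZ}, we take the
following to be available to it in polynomial time: for a relation in
$\fix(\Gamma)$, a member of $\Gamma$ from which it arises; and for a number $M$, a
member of the non-{\SDS} language $\Gamma$ that is not $M$-{\SDS}. This is
automatic for finite languages. Remark~\ref{rem:infinite} shows that some such
convention is unavoidable for infinite ones.

\begin{theorem}[\cite{MZ}]\label{thm:hard}
Let $\Gamma$ be {\SIM} but not {\SDS}. Then $\VCSP_s(\fix(\Gamma))$ reduces to
$\VCSP_s(\Gamma)$ in polynomial time. In particular, if $\fix(\Gamma)$ is globally
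$s$-intractable, then so is $\Gamma$.
\end{theorem}

\begin{proof}
We may assume that the members of $\Gamma$ are normalised and $\alpha$-{\SIM}, and
that $k\ge2$, since for $k=1$ the first problem is trivial. Let $I$ be an instance
of $\VCSP_s(\fix(\Gamma))$ on a set $V$ of $n\ge k$ variables. Replace each
relation by the member of $\Gamma$ from which it arises, and put one new variable
$z$ in all positions that were fixed to $0$. This gives an objective function
$\phi\ge0$ over $\Gamma$. After scaling, its finite values are integers smaller
than some known integer $\omega\ge1$.

Call a surjective assignment $V\cup\{z\}\to D$ \emph{proper} if $z$ is the only
variable labelled $0$. Proper assignments correspond to the assignments of $I$,
and $\phi$ gives their (scaled) values. It suffices to express over $\Gamma$ a
penalty $P\ge0$ that is less than $1$ on proper assignments and at least $\omega$
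on all other surjective ones. Indeed, if $I$ has a finite optimum, every
surjective minimiser of $\phi+P$ is then proper and, by integrality, optimal
for~$I$.

As $\Gamma$ is not {\SDS}, there are $\gamma\in\Gamma$ and tuples $\bx,\by$ with
$\supp(\bx)\subseteq\supp(\by)$ and
$\gamma(\bx)>\alpha^2n^2\omega\,\gamma(\by)$. Let $\delta(a,b,c)$ be the value of
$\gamma$ on the tuple with $a$ on $\supp(\bx)$, with $b$ on
$\supp(\by)\setminus\supp(\bx)$, and with $c$ elsewhere. Since $\gamma$ is
$\alpha$-{\SIM}, we have $\delta(a',0,0)>n^2\omega\,\delta(a,b,0)$ for all
$a',a,b\in D^*$. After multiplying $\delta$ by a suitable positive rational,
\[
  \delta(a,0,0)\ge\omega\quad\text{and}\quad\delta(a,b,0)<1/n^2
  \qquad\text{for all }a,b\in D^*.
\]
The values of $\delta$ on $(D^*)^3$ are either all zero or all positive, again
because $\gamma$ is $\alpha$-{\SIM}. Accordingly, we set
\[
  P=\sum_{u,v\in V}\delta(u,v,v)\qquad\text{or}\qquad
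  P=K\,\delta(z,z,z)+\sum_{u,v\in V}\delta(u,v,z),
\]
where $K>0$ is such that $K\delta(a,a,a)\ge\omega$ for all $a\in D^*$. In both
cases, $P<1$ on proper assignments. Any other surjective assignment gives label
$0$ to some $v\in V$ and, as $k\ge2$, a non-zero label to some $u\in V$. In the
first case, $\delta(u,v,v)\ge\omega$. In the second, $\delta(u,v,z)\ge\omega$ if
$z$ has label $0$, and $K\delta(z,z,z)\ge\omega$ if it does not.
\end{proof}

\begin{remark}\label{rem:infinite}
Suppose that $\mathrm{P}\ne\mathrm{NP}$ and that numbers are written in binary.
Without a convention on access to $\Gamma$, the hardness statement then fails for
some infinite languages. On $\{0,1,2\}$, let $\gamma_0(x,y)$ be $0$ if $xy=0$, be
$1$ if $\{x,y\}=\{1,2\}$, and be $2$ otherwise. For $M\ge1$, let $\gamma_M(x,y)$
be $0$, $M$ or $1$ according as none, one or both of $x,y$ are non-zero. The
language $\Gamma_S=\{\gamma_0\}\cup\{\gamma_M:M\in S\}$ is {\SEDS}, and
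$\fix(\Gamma_S)$ expresses \textsc{Max-Cut}. Moreover, $\Gamma_S$ is {\SDS} exactly
when $S$ is finite, in which case Theorem~\ref{thm:easy} applies.

We build $S$ by diagonalisation. At stage $j$, the current set $S$ is finite, so
the $j$-th polynomial-time oracle machine, with the decision version of
$\VCSP_s(\Gamma_S)$ as its oracle, errs on some instance of \textsc{Sat}. Add to
$S$ a new number too long to be written down in this computation or in those of
earlier stages. In the limit, $\Gamma_S$ is not {\SDS}, yet $\VCSP_s(\Gamma_S)$ is
not NP-hard.
\end{remark}

\section{Two- and Three-Element Domains}
\label{sec:small}

For completeness, we recall how~\cite{MZ} combines the classification with the
Boolean dichotomy. Let $\rho_d$ be the unary relation with value $0$ at $d$ and
$\infty$ elsewhere. The following is~\cite[Theorem~3.2]{FUZ}, with its six
multimorphism classes merged into case (ii); these classes contain $\rho_0$ and
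$\rho_1$ and are tractable by~\cite{CCJK}. It was not used above.

\begin{theorem}[\cite{FUZ,CCJK}]\label{thm:boolean}
Every language $\Gamma$ on $\{0,1\}$ satisfies at least one of the following:
(i)~$\Gamma$ is {\EDS}, possibly after the labels are exchanged;
(ii)~$\VCSP(\Gamma\cup\{\rho_0,\rho_1\})$ has a polynomial-time algorithm;
(iii)~$\Gamma$ is globally $s$-intractable.
\end{theorem}

\begin{corollary}[\cite{MZ}]
Every Boolean language is globally $\ell$-tractable or globally $s$-intractable.
A {\SEDS} language $\Gamma$ on $\{0,1,2\}$ is globally $\ell$-tractable if it is
{\SDS} or $\fix(\Gamma)$ is globally $\ell$-tractable, and it is globally
$s$-intractable otherwise.
\end{corollary}

\begin{proof}
In case (i) of Theorem~\ref{thm:boolean}, the language $\fix(\Gamma)$ has a
one-element domain, so Theorem~\ref{thm:easy} applies. In case (ii), we try all
ways of pinning $l(0)$ variables to $0$ and $l(1)$ others to $1$. This proves the
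first claim. For the second, apply the first to $\fix(\Gamma)$ and use
Theorems~\ref{thm:easy} and~\ref{thm:hard}.
\end{proof}

\section{Conclusions}

The tractability of {\EDS} and {\SEDS} languages comes down to the classical bound
on the number of near-minimum cuts. The superadditive function is needed only to
show that a good solution meets few of the vertices in $R_\tau$, and the algorithm
of Theorem~\ref{thm:easy} never evaluates it. We have not optimised the constants.
It would be interesting to determine the true exponent in
Corollary~\ref{cor:enum}, and in particular whether it must grow like the product
$q\alpha$.

\begin{thebibliography}{99}

\bibitem{BCW}
C.~Beideman, K.~Chandrasekaran, and W.~Wang.
Approximate minimum cuts and their enumeration. arXiv:2211.16747, 2022.

\bibitem{BCX}
C.~Beideman, K.~Chandrasekaran, and C.~Xu.
Multicriteria cuts and size-constrained $k$-cuts in hypergraphs.
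arXiv:2006.11589, 2020.

\bibitem{CCJK}
D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin.
The complexity of soft constraint satisfaction.
\emph{Artificial Intelligence}, 170(11), 2006.

\bibitem{CH97}
N.~Creignou and J.-J. H\'ebrard.
On generating all solutions of generalized satisfiability problems.
\emph{RAIRO Informatique Th\'eorique et Applications}, 31(6), 1997.

\bibitem{Frank92}
A.~Frank.
Augmenting graphs to meet edge-connectivity requirements.
\emph{SIAM Journal on Discrete Mathematics}, 5(1), 1992.

\bibitem{FUZ}
P.~Fulla, H.~Uppman, and S.~\v{Z}ivn\'y.
The complexity of Boolean surjective general-valued CSPs.
\emph{ACM Transactions on Computation Theory}, 11(1), 2018. arXiv:1702.04679.

\bibitem{HO94}
J.~Hao and J.~B. Orlin.
A faster algorithm for finding the minimum cut in a directed graph.
\emph{Journal of Algorithms}, 17(3), 1994.

\bibitem{Karger93}
D.~R. Karger.
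Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm.
In \emph{Proceedings of SODA}, 1993.

\bibitem{KS96}
D.~R. Karger and C.~Stein.
A new approach to the minimum cut problem.
\emph{Journal of the ACM}, 43(4), 1996.

\bibitem{MZ}
G.~Matl and S.~\v{Z}ivn\'y.
Using a min-cut generalisation to go beyond Boolean surjective VCSPs.
arXiv:1901.07107, 2019. Extended abstract in \emph{Proceedings of STACS}, 2019.
Statement numbers refer to the full version.

\bibitem{Uppman12}
H.~Uppman.
Max-Sur-CSP on two elements.
In \emph{Proceedings of CP}, pages 38--54, 2012.

\bibitem{VY92}
V.~V. Vazirani and M.~Yannakakis.
Suboptimal cuts: their enumeration, weight and number.
In \emph{Proceedings of ICALP}, 1992.

\end{thebibliography}

\end{document}
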